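\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\rn}{\mathbb R}
\newcommand{\qn}{\mathbb Q}
\newcommand{\cn}{\mathbb C}
\newcommand{\sn}{\mathbb S}
\newcommand{\dn}{\mathbb D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\i}{\mathrm{i}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[CMC biharmonic surfaces of arbitrary curvature]{CMC proper-biharmonic surfaces of arbitrary Gaussian curvature in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Biharmonic map; Constant mean curvature surfaces; Loop groups}
\subjclass{53C42, 53C43, 58E20}

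\begin{abstract}
We determine, for every $n$, the mean curvatures of all compact CMC proper-biharmonic surfaces in $\sn^n$, with no assumption on the metric or the topology. They are always rational, and for $n\geq 7$ every rational number in $(0,1)$ occurs. A compact surface with $|H|<1$ is either flat or has the mean curvature of one of the finitely many diagonal sums of Boruvka spheres in $\sn^n$; in particular, it is flat if $n\leq 6$. In $\sn^5$ we prove flatness without compactness, which completes the local classification there.
\end{abstract}

\maketitle

\section{Introduction}

A map is biharmonic if it is a critical point of $E_2(\phi)=\frac12\int_M|\tau(\phi)|^2v_g$, and proper-biharmonic if, in addition, it is not harmonic. For an isometric immersion $\phi:M^2\to\sn^n$, with position vector $\psi$ and constant mean curvature $h=|H|$, the Euler-Lagrange equation reads
\begin{equation}\label{EL}
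\big(\Delta-2(1-h)\big)\big(\Delta-2(1+h)\big)\psi=0 .
\end{equation}
In the proper case $0<h\leq1$, and $h=1$ characterises the minimal surfaces of $\sn^{n-1}(1/\sqrt2)$, see \cite{BMO}. The range left to understand is $h\in(0,1)$, where the surface is mass-symmetric and of $2$-type.

Balmu\c{s} and Oniciuc \cite{BO} showed that this range does not occur in $\sn^4$. In higher codimension, classifications have relied on an additional hypothesis. Building on the work of Miyata \cite{Miyata}, Loubeau and Oniciuc \cite{LO} treated surfaces of constant Gaussian curvature, described the flat ones in $\sn^5$ and found the values of $h$ for which these close up to tori. Certain flat rectangular and square tori in $\sn^n$ were then studied in \cite{FLO}. Related results on $2$-type surfaces include \cite{BC,HV} and Kotani's theorem \cite{Kotani} that a mass-symmetric $2$-type topological sphere is a diagonal sum of minimal spheres.

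The purpose of this article is to remove the hypothesis on the curvature. We show that the only pairs $(n,h)$ realised by non-flat compact surfaces, of any genus, are those realised by round spheres (Theorem~\ref{thmA}). This extends the criterion of \cite{LO} for flat tori in $\sn^5$ to all compact surfaces in all spheres (Theorem~\ref{thmB}). We also show that the structure theorem of \cite{LO} accounts for every CMC proper-biharmonic surface of $\sn^5$ with $h<1$, even locally (Theorem~\ref{thmC}). Constant curvature is not automatic in higher dimensions (Example~\ref{ex}).

Surfaces are assumed connected and without boundary. We use two known results.

\begin{theorem}\cite{BMO,LO}\label{thmBMO}
Let $\phi:M^2\to\sn^n$ be CMC proper-biharmonic with $h\in(0,1)$. Then $u=(\psi+H/h)/\sqrt2$ and $v=(\psi-H/h)/\sqrt2$ satisfy $\Delta u=2(1-h)u$ and $\Delta v=2(1+h)v$.
\end{theorem}

Conversely, by \eqref{EL}, an isometric immersion $(u\oplus v)/\sqrt2$ built from unit eigenmaps with these eigenvalues is proper-biharmonic with $|H|=h$.

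\begin{theorem}\cite{Miyata,LO}\label{thmLO}
A flat CMC proper-biharmonic surface with $h\in(0,1)$ is locally congruent to
$$x\in\rn^2\mapsto\tfrac1{\sqrt2}\Big(\big(\sqrt{R_k}\,e^{\i\la a_k,x\ra}\big)_{k\leq m},\ \big(\sqrt{R'_j}\,e^{\i\la b_j,x\ra}\big)_{j\leq m'}\Big)\in\sn^{2m+2m'-1},$$
where $m+m'\geq3$, the vectors $\pm a_k,\pm b_j$ are distinct, $|a_k|^2=2(1-h)$, $|b_j|^2=2(1+h)$, the weights are positive with $\sum R_k=\sum R'_j=1$, and
\begin{equation}\label{iso}
\textstyle\sum R_k\,a_k\otimes a_k+\sum R'_j\,b_j\otimes b_j=2\,\mathrm{Id}.
\end{equation}
For each $h$, those in $\sn^5$ form a one-parameter family. It contains a doubly periodic map if and only if $h$ belongs to the set $\mathcal T$ of numbers
$$\frac{q^2-1}{q^2+1}\quad\text{or}\quad\frac{1-(a-b)^2}{1+(a-b)^2+2(a+b)},$$
where $q>1$ is rational and $a,b$ are squares of non-zero rationals with $|a-b|<1$.
\end{theorem}

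Write the metric as $2\rho|dz|^2$, put $N=n+1$, $D=\diag(1-h,1+h)$, and let $U$ be the $N\times2$ matrix with columns $u,v$. As $H$ is normal, Theorem~\ref{thmBMO} gives, with $w=\bar z$,
\begin{equation}\label{sys}
U^TU=I,\qquad U^TU_z=U^TU_w=0,\qquad U_{zw}=-\rho\,UD .
\end{equation}
It follows that $U_w^TU_z=\rho D$, so $\rho=\frac12\tr(U_w^TU_z)$, and that $U_z^TU_z$ is holomorphic. The maps $u,v$ are harmonic into $\sn^n$, hence real analytic. The product $\la\,,\ra$ is extended bilinearly to $\cn^N$.

\section{Compact CMC proper-biharmonic surfaces in $\sn^n$}

This section is devoted to the following two statements.

\begin{theorem}\label{thmA}
Let $\phi:M^2\to\sn^n$ be a CMC proper-biharmonic immersion of a compact surface, with $h\in(0,1)$. Then either $M$ is flat, or there are integers $k,l$ such that
\begin{equation}\label{quant}
h=\frac{l(l+1)-k(k+1)}{l(l+1)+k(k+1)},\qquad 1\leq k<l,\qquad 2k+2l+1\leq n .
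\end{equation}
In particular, $M$ is flat if $n\leq6$.
\end{theorem}

This is optimal for every $n$, since the diagonal sum of the Boruvka spheres of degrees $k$ and $l$ lies in $\sn^{2k+2l+1}$ and has mean curvature \eqref{quant}, see \cite{LO}.

\begin{theorem}\label{thmB}
Let $h\in(0,1)$. There exists a compact CMC proper-biharmonic surface in $\sn^n$ with mean curvature $h$ if and only if either
\begin{itemize}
\item[i)] $n\in\{5,6\}$ and $h\in\mathcal T$, or
\item[ii)] $n\geq7$ and $h\in\qn$.
\end{itemize}
\end{theorem}

We shall regard $z$ and $w$ as independent variables in \eqref{sys}. A pole of $\rho$ forces \eqref{quant} (Lemma~\ref{pole}), so the task is to produce a solution with a pole from a non-flat compact surface. This is done through the monodromy of the associated family, in Lemma~\ref{flow} and Proposition~\ref{nonab} when it is not virtually abelian, and with the help of Lemma~\ref{ab} when it is.

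\subsection{Meromorphic solutions}

Near a pole, the metric is asymptotically of constant curvature, and one can adapt the recursion used by Calabi \cite{Calabi} and Bryant \cite{Bryant} for such metrics. We put $s=z-w$, and $O(s^{-j})$ denotes a function with a pole of order at most $j$ along $s=0$.

\begin{lemma}\label{pole}
Let $(U,\rho)$ be a complex solution of \eqref{sys}, meromorphic near $0\in\cn^2$, with poles only on $s=0$. If $\rho=\kappa s^{-2}+O(s^{-1})$ for a constant $\kappa\neq0$, then \eqref{quant} holds.
\end{lemma}

\begin{proof}
Let $G_j=U^T\partial_z^jU$ and $H_j=U_w^T\partial_z^jU$. Then $G_0=I$, $G_1=H_0=0$ and $H_j=\partial_zH_{j-1}+\rho DG_{j-1}$. In $\partial_wG_j=H_j-U^T\partial_z^{j-1}(\rho U)D$, the terms containing $G_0$ cancel, leaving
$$\partial_wG_j=\sum_{a=1}^{j-1}\Big(\partial_z^{j-1-a}(\rho DG_a)-\tbinom{j-1}{a}(\partial_z^{j-1-a}\rho)\,G_aD\Big).$$
As $\partial_w$ raises the order of a pole by exactly one, induction gives $G_j=O(s^{1-j})$ for $j\geq1$. The same holds for $U^T\partial_w^jU$.

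Define $U_0=\tilde U_0=U$, $U_{i+1}=(\partial_z+2i/s)U_i$, $\tilde U_{i+1}=(\partial_w-2i/s)\tilde U_i$ and $c_i=\kappa D-i(i-1)I$. By induction on $i\geq1$,
$$\partial_wU_i=-s^{-2}U_{i-1}c_i+\sum_{a<i}U_a\,O(s^{a-i}).$$
We know that $U^TU_j$ and $U^T\tilde U_j$ are $O(s^{1-j})$ for $j\geq 1$. The identities
\begin{align*}
U_{i+1}^TU_j&=\big(\partial_z+2(i+j)/s\big)(U_i^TU_j)-U_i^TU_{j+1},\\
U_i^T\tilde U_{j+1}&=(\partial_w-2j/s)(U_i^T\tilde U_j)-(\partial_wU_i)^T\tilde U_j
\end{align*}
then show inductively that, for $i+j>0$, $U_i^TU_j=O(s^{1-i-j})$, likewise for $\tilde U_i^T\tilde U_j$, and
$$U_i^T\tilde U_j=\delta_{ij}\,c_1\cdots c_i\,s^{-2i}+O(s^{1-i-j}).$$
Hence the Gram matrix of the columns of $U$, $s^iU_i$, $s^i\tilde U_i$, $1\leq i\leq N$, converges as $s\to0$ to a matrix of rank $2+2\sum_{i=1}^N\rank(c_1\cdots c_i)$. This rank is at most $N$, so $c_1\cdots c_N=0$. Thus $(1-h)\kappa=k(k+1)$ and $(1+h)\kappa=l(l+1)$ for some integers $1\leq k<l$, and the rank equals $2+2k+2l$.
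\end{proof}

We now construct meromorphic solutions by Birkhoff factorisation, a standard device in the loop group approach to harmonic maps \cite{DPW,PS}. Let $M$ be compact and oriented. Let $\dn$, a disk or the plane, be its universal cover (or the complement of a point, if $M$ is a sphere) and $\Gamma$ the deck group.

Choose $F:\dn\to SO(N)$ with first columns $u,v$ and, after a rotation, $F(0)=I$. Split $F^{-1}dF=\alpha_0+\alpha_1$ into the parts commuting and anticommuting with $J=\diag(-I_2,I_{N-2})$, and $\alpha_1=\alpha_1'+\alpha_1''$ by type. By \eqref{sys}, the plane spanned by $u,v$ is a harmonic map into the Grassmannian, so we can solve
$$F_\zeta^{-1}dF_\zeta=\zeta^{-1}\alpha_1'+\alpha_0+\zeta\alpha_1'',\qquad F_\zeta(0)=I,\qquad\zeta\in\cn^*.$$
For $\gamma\in\Gamma$, we have $F(\gamma z)=F(z)k_\gamma(z)$, with $k_\gamma\in SO(N-2)$, and $F_\zeta(\gamma z)=\chi_\zeta(\gamma)F_\zeta(z)k_\gamma(z)$. The \emph{monodromy} $\chi_\zeta$ is a representation of $\Gamma$, holomorphic in $\zeta$, with values in $SO(N)$ for $|\zeta|=1$, and trivial for $\zeta=1$.

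Put $p=2N$. Let $\Lambda$ be the group of $C^p$ loops $g:\sn^1\to SO(N,\cn)$ with $g(-\zeta)=Jg(\zeta)J$. Let $\Lambda^+$ and $\Lambda^-$ be the groups of continuous loops with this symmetry which extend holomorphically inside and outside the unit circle. By \cite[\S4]{DPW}, $F_\zeta=\Phi F_+$, where $\Phi:\dn\to\Lambda$ is holomorphic, $\Phi(0)=I$, $F_+\in\Lambda^+$, and $\xi=\Phi^{-1}\Phi_z=\sum_{j\geq-1}\zeta^j\xi_j$. Since $U^TdU=0$, the upper $2\times2$ block of $F_+|_{\zeta=0}$ is holomorphic in $z$. Absorbing it in $\Phi$, we assume that it is the identity. Put $\tilde\Phi(w)=\overline{\Phi(\bar w)}$.

Let $\pi_+$ be the projection of $L^2(\sn^1,\cn^N)$ onto the Hardy space $H_+$, $\pi_-=1-\pi_+$, and $T(G)=\pi_+G|_{H_+}$ the Toeplitz operator of a loop $G\in\Lambda$. It is Fredholm of index zero, and it is invertible exactly when $G=G_-G_+^{-1}$ with $G_\pm\in\Lambda^\pm$, $G_-(\infty)=I$, the factors being then unique \cite[Chapter 8]{PS}. For $g\in\Lambda$, consider
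$$G=\tilde\Phi(w)^{-1}g\,\Phi(z),\qquad\Sigma^g=\{(z,w)\in\dn^2:\ T(G)\text{ is not invertible}\}.$$
Off $\Sigma^g$, put $F^g=\tilde\Phi G_-=g\Phi G_+$. Let $U^g$ consist of the first two columns of $F^g$ at $\zeta=1$, and $\rho^g=\frac12\tr((U^g_w)^TU^g_z)$. Since $G_+=T(G)^{-1}I$ and $G_-=I+\pi_-(GG_+)$, the analytic Fredholm theorem shows that $U^g$ is meromorphic in $(z,w)$, and in any parameters on which $g$ depends holomorphically. The normalisation of $F_+$ and the relation $\chi(\gamma)\Phi(z)\in\Phi(\gamma z)\Lambda^+$ give
\begin{equation}\label{equiv}
U^I(z,\bar z)=U(z),\qquad U^{\chi(\gamma)}(z,w)=U^I(\gamma z,w).
\end{equation}

The next lemma is a version of the $\tau$-function formula of Segal and Wilson \cite{SW}.

\begin{lemma}\label{tau}
If $\Sigma^g\neq\dn^2$, then $\Sigma^g$ is locally the zero set of a holomorphic function $\tau$ such that $4\rho^g-\partial_z\partial_w\log\tau$ is holomorphic.
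\end{lemma}

\begin{proof}
Write $G_+=G_0(I+\zeta G_1+\cdots)$. Comparing the two expressions of $F^g$, we get $(F^g)^{-1}dF^g=\zeta^{-1}P\,dz+(K+\zeta\tilde P)\,dw$, with
$$P=G_0^{-1}\xi_{-1}G_0,\qquad K=G_0^{-1}\partial_wG_0,\qquad\tilde P=\partial_wG_1+[K,G_1].$$
Therefore $\vartheta=-\tr(G_1P)$ satisfies $\partial_w\vartheta=-\tr(\tilde PP)=4\rho^g$. With $T=T(G)$, the operator $T^{-1}T_z-T(\xi)$ maps $y$ to $G_+\pi_+(G_+^{-1}\zeta^{-1}\xi_{-1}y(0))$, so it has finite rank and trace $\vartheta$. Near any point, write $T=R(1+S)$, with $R,S$ holomorphic, $R$ invertible and $S$ of finite rank, and put $\tau=\det(1+S)$. Then $\vartheta-\partial_z\log\tau=\tr(R^{-1}R_z-T(\xi))$ is holomorphic.
\end{proof}

For an arbitrary $g$, there is no reason for $U^g$ to solve the overdetermined system \eqref{sys}. Let $\mathcal G$ be the closure of $\chi(\Gamma)$ in $\Lambda$. We call a loop \emph{admissible} if it is a value of a holomorphic map $\mathbf g:\cn^d\to\Lambda$ with $\mathbf g(0)=I$ and $\mathbf g(\rn^d)\subset\mathcal G$. The identity is admissible, and so is the inverse of an admissible loop.

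\begin{proposition}\label{crit}
If $\Sigma^g\neq\emptyset$ for some admissible loop $g$, then \eqref{quant} holds.
\end{proposition}

\begin{proof}
Fix $z_1$, and let $\mathcal Z$ be the closed set of loops $g'$ with $\{z_1\}\times\dn\subset\Sigma^{g'}$. Since $\tilde\Phi(w)^{-1}\chi(\gamma)\in\Lambda^-\tilde\Phi(w')^{-1}$ for $\overline{w'}=\gamma^{-1}\bar w$, this set is stable under left multiplication by $\chi(\Gamma)$, hence by $\mathcal G$. It is then stable under admissible loops, because an analytic subset of $\cn^d$ containing $\rn^d$ is $\cn^d$. As $(z_1,\bar z_1)\notin\Sigma^I$, we have $I\notin\mathcal Z$, and so $g\notin\mathcal Z$. Similarly, $\Sigma^g$ contains no set $\dn\times\{w_1\}$.

System \eqref{sys} is invariant under separate holomorphic changes of $z$ and $w$. By \eqref{equiv}, it is satisfied by $U^{g'}$ for $g'\in\chi(\Gamma)$, and by continuity for $g'\in\mathcal G$. For $U^{\mathbf g(t)}$, it consists of meromorphic identities in $(t,z,w)$ which hold for real $t$, hence for all $t$. So $U^g$ solves \eqref{sys}.

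By the first paragraph, near a generic point the curve $\Sigma^g$ is the graph of a biholomorphism, and we can choose coordinates in which it is $s=0$. If $\tau$ vanishes there to order $\mu\geq1$, Lemma~\ref{tau} gives $\rho^g=\frac\mu4s^{-2}+O(1)$, and Lemma~\ref{pole} applies.
\end{proof}

\subsection{The monodromy group}

A sufficiently non-commutative monodromy group has flows in its closure. The statement is in the spirit of Nakai's theorem on groups of conformal germs \cite{Nakai}, and the proof starts from a result of Thom \cite[Corollary 3.3]{Thom}: for every $\varepsilon>0$, some non-trivial word in two letters maps $U(N)\times U(N)$ into the $\varepsilon$-neighbourhood of $I$.

\begin{lemma}\label{flow}
Assume that $\chi_{\zeta_0}(\Gamma)$ is not virtually abelian for some $\zeta_0\in\sn^1$. Then there are $C^p$ loops $X_1,X_2$ in $\mathfrak{so}(N)$, vanishing at $\zeta=1$, such that $\exp(t_1X_1+t_2X_2)\in\mathcal G$ for all real $t_1,t_2$, and $X=X_1+\i X_2$ is pointwise nilpotent and not identically zero.
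\end{lemma}

\begin{proof}
\emph{Step 1.} By the Tits alternative \cite[Proposition 2.2]{Thom}, $\chi_{\zeta_0}(\Gamma)$ contains a free group of rank two. Thom's word and a suitable conjugate of it give $b_0,c_0\in\chi(\Gamma)$, uniformly within $1/4$ of $I$, whose values at $\zeta_0$ generate a free group of rank two. The pairs $b_{j+1}=[b_j,c_j]$, $c_{j+1}=[b_j,c_j^{-1}]$ keep the latter property. From $|[b,c]-I|\leq2|b-I||c-I|$ we get $|b_j-I|\leq2^{-2^j}$, while the $i$-th derivative of $b_j$ is $O(4^{ij})$. By interpolation, $b_j\to I$ in $C^\infty$.

Let $\mathfrak h$ be the Lie algebra of the closure of $\chi_{\zeta_0}(\Gamma)$. For large $j$, $\log b_j(\zeta_0)$ is a non-zero element of the semisimple algebra $[\mathfrak h,\mathfrak h]$. Pass to a subsequence along which its direction converges to a unit vector $V$. The conjugates of $V$ under $\chi_{\zeta_0}(\Gamma)$ span a non-zero ideal of $[\mathfrak h,\mathfrak h]$, so one of them does not commute with $V$. Conjugating some $b_j$ accordingly, we obtain $a\in\chi(\Gamma)$, as uniformly close to $I$ as we wish, with $\Ad a(\zeta_0)V\neq V$. Put
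$$\mathsf A=\Ad a,\qquad y=2\mathsf A+2\mathsf A^{-1}-3 .$$
We fix $a$ so close to $I$ that, for each $\zeta$, the symmetric operator $y$ has its spectrum in $[0,1]$.

\emph{Step 2.} Let $\|\cdot\|$ be the $C^{p+1}$ norm. For a Laurent polynomial $r=\sum r_i\mathsf A^i$ with integer coefficients, put $|r|=\sum|r_i|(1+|i|)^{p+1}$ and $g^r=\prod_i(a^iga^{-i})^{r_i}$. When $|r|\,\|\log g\|$ is small,
\begin{equation}\label{BCH}
\|\log g^r-r\log g\|\leq C|r|^2\|\log g\|^2,
\end{equation}
and the same estimate holds pointwise at $\zeta_0$. With $e_j=\lceil\sqrt j\,\rceil$, the polynomial $r(j)=\frac12(1-y^{e_j})$ has integer coefficients and $|r(j)|\leq C^{\sqrt j}$. Let $g_1$ be a far term of the subsequence of Step 1, and define $g_{j+1}=g_j^{r(j)}\in\chi(\Gamma)$ and $Y_j=2^j\log g_j$. Then
$$Y_{j+1}=(1-y^{e_j})Y_j+E_j,\qquad\|E_j\|\leq C^{\sqrt j}2^{-j}\|Y_j\|^2 .$$
The operators $y$ and $1-y^{e_i}$ are pointwise contractions. By the Leibniz rule, a product of the $1-y^{e_i}$ over any set of indices $i\leq j$ has norm at most $Cj^{2p+2}$ on $C^{p+1}$. Solving the recursion, we find inductively that $\|Y_j\|\leq2Cj^{2p+2}\|Y_1\|$, provided $\|Y_1\|$ is small. In particular, $E_j$ decays exponentially.

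Let $f$ be a smooth function on the unit circle vanishing near $1$, and $f(\mathsf A)=\sum\hat f(i)\mathsf A^i$. The increments $f(\mathsf A)(Y_{j+1}-Y_j)$ are $O(e^{-c\sqrt j})$ in $C^0$ and grow at most polynomially in $C^{p+1}$. Hence $f(\mathsf A)Y_j$ converges in $C^p$ to a loop $X_f$, which is linear in $f$ and vanishes at $\zeta=1$. If the $\hat f(i)$ are real, apply \eqref{BCH} to $g_j$ and $r=\sum_{|i|\leq j}\lfloor2^{j/2}\hat f(i)\rfloor\mathsf A^i$. This gives
$$\log g_j^r=2^{-j/2}\big(X_f+o(1)\big)\quad\text{in }C^p,$$
and taking powers, $\exp(tX_f)\in\mathcal G$ for all real $t$.

\emph{Step 3.} The function $\Psi(y)=\prod_j(1-y^{e_j})$ is positive on $[0,1)$, and the pointwise form of \eqref{BCH} yields
$$X_f(\zeta_0)=f(\mathsf A)\Psi(y)Y_1(\zeta_0)+O(|Y_1(\zeta_0)|^2).$$
As $V$ is real and not fixed by $\mathsf A(\zeta_0)$, there is an $f$, supported in the open upper half-circle, with $f(\mathsf A)\Psi(y)V\neq0$ at $\zeta_0$. If $g_1$ is far enough in the subsequence, then $X=X_f$ is non-zero. For each $\zeta$, the matrix $X(\zeta)$ is strictly triangular with respect to the eigenspaces of $a(\zeta)$, ordered by argument, so it is nilpotent. Finally, write $f=f_1+\i f_2$, where $f_1,f_2$ have real Fourier coefficients, and take $X_1=X_{f_1}$, $X_2=X_{f_2}$.
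\end{proof}

For complex times, these flows create a pole.

\begin{proposition}\label{nonab}
Under the assumption of Lemma~\ref{flow}, \eqref{quant} holds.
\end{proposition}

\begin{proof}
The loops $g_t=e^{tX}e^{t\bar X}$, $t\in\cn$, and their inverses are admissible, and polynomial in $t$ of degree less than $2N$. Consider the entire function
$$d(t)=\det\big(T(g_t)T(g_t^{-1})\big)=\det\big(1-\pi_+g_t\pi_-g_t^{-1}\pi_+\big).$$
The $j$-th singular value of a Hankel operator with $C^p$ symbol is $O(j^{-p})$. Since $p=2N$,
$$\log|d(t)|\leq\sum_{j\geq1}\log\Big(1+C\big((1+|t|)/j\big)^{4N}\Big)=O(1+|t|).$$
If $d$ had no zero, it would thus be of the form $e^{ct}$. However,
$$d(t)=1-t^2\|\pi_-(X+\bar X)\pi_+\|_{HS}^2+O(t^3),$$
and the coefficient of $t^2$ is not zero. Indeed, the real loop $X+\bar X$ vanishes at $1$, so it could only be constant if $X$ were Hermitian, hence zero by nilpotency. Therefore $d$ vanishes at some $t$, and $(0,0)\in\Sigma^g$ for $g=g_t$ or $g=g_t^{-1}$. We conclude by Proposition~\ref{crit}.
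\end{proof}

For abelian monodromy, we use a spectral curve as in Hitchin's work on tori \cite{Hitchin}. For CMC surfaces in $\sn^3$, a result similar to the next one is due to Gerding, see \cite{Heller}.

\begin{lemma}\label{ab}
If $M$ has genus at least two and $\chi(\Gamma)$ is abelian, then $\chi$ is trivial.
\end{lemma}

\begin{proof}
The representation $\chi_\zeta$ is the holonomy of the flat connection
$$\nabla^\zeta=d+(1-\zeta^{-1})\beta'+(1-\zeta)\beta'',\qquad\beta=U\,dU^T-dU\,U^T,$$
on $M\times\cn^N$. The parallel endomorphisms form the kernel of $(\zeta\nabla^\zeta_z,\nabla^\zeta_{\bar z})$. This operator is polynomial in $\zeta$ and has injective symbol, even at $\zeta=0$, and the situation at $\infty$ is symmetric. Outside a finite set, these kernels are therefore the fibres of a holomorphic vector bundle over $\cn P^1$, and are spanned by Laurent polynomials in $\zeta$. For $|\zeta|=1$, the holonomy is unitary and abelian, so there is a parallel Hermitian endomorphism with simple eigenvalues. Extend one, at a generic $\zeta$, to a Laurent polynomial $\Xi_\zeta$ and add $\Xi_{1/\bar\zeta}^*$. We get a parallel family which is Hermitian on $\sn^1$ and has generically simple eigenvalues. These are algebraic functions of $\zeta$ alone.

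Let $\Pi=\sigma\sigma'^T$ be an eigenprojection, where $\sigma,\sigma'$ are local parallel sections. Near $\zeta=0$, $\Pi$ is a Laurent series in a root $t$ of $\zeta$, with coefficients real analytic on $M$. We claim that the holonomy of its image is bounded as $t\to0$.

By \eqref{sys}, $\varphi=\la\sigma,u\ra$ satisfies
$$\varphi_z=\zeta^{-1}\la\sigma,u_z\ra,\qquad\varphi_{\bar z}=\zeta\la\sigma,u_{\bar z}\ra,\qquad\varphi_{z\bar z}=-(1-h)\rho\varphi,$$
and similarly for $\varphi'=\la\sigma',u\ra$, and with $v,-h$ in place of $u,h$. Suppose that $\la\Pi u,u\ra$ and $\la\Pi v,v\ra$ both vanish identically. Continuing to $\sn^1$, where $\Pi$ is Hermitian, we get $U^T\sigma=0$, then $\beta\sigma=0$, and $\sigma$ is constant. So we may assume that, say, $f=\varphi\varphi'=\la\Pi u,u\ra$ is non-zero, with leading coefficient $f_0$.

Put $\mathsf a=\varphi_z/\varphi$ and $\mathsf b=\varphi_{\bar z}/\varphi$. Then $f\mathsf a\,dz$ and $f\mathsf b\,d\bar z$ are Laurent series with coefficients analytic on all of $M$, and
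$$\mathsf a_{\bar z}=\mathsf b_z=-\mathsf a\mathsf b-(1-h)\rho .$$
Suppose $\mathsf a$ has a pole at $t=0$. Then $\mathsf b$ has a zero of the same order, and the leading coefficients satisfy $\mathsf a_0\mathsf b_0=-(1-h)\rho$. The same applies to $\varphi'$, since $\varphi'_z/\varphi'=f_z/f-\mathsf a$. Thus $f_{\bar z}/f$ vanishes at $t=0$, so $f_0$ is holomorphic, hence constant. Then $\mathsf a_0dz$ and $\mathsf b_0d\bar z$ are smooth on $M$ and nowhere zero, which the genus forbids. So $\mathsf a$, and likewise $\mathsf b$, is regular at $t=0$ where $f_0\neq0$.

The leading coefficient of $\Pi$ is annihilated by $\nabla^0_{\bar z}$, so it has finitely many zeros. Away from them, normalised columns of $\Pi$ give local frames $\hat\sigma$ of its image which are holomorphic and non-zero at $t=0$. Their connection forms, $d\log\la\hat\sigma,u\ra-d\log\varphi$, are regular at $t=0$ on a dense set, hence wherever $\hat\sigma$ is a frame. Integration along loops avoiding the zeros proves the claim.

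The same argument works at $\infty$. So $\tr\chi_\zeta(\gamma)$ is bounded on $\cn^*$, hence equal to its value $N$ at $\zeta=1$, and the unitary matrices $\chi_\zeta(\gamma)$, $|\zeta|=1$, are the identity.
\end{proof}

\subsection{The values of the mean curvature}

We can now assemble the proofs.

\begin{proof}[Proof of Theorem~\ref{thmA}]
We may replace $M$ by a finite cover, so assume it oriented. By Proposition~\ref{nonab}, we may suppose that $\chi_\zeta(\Gamma)$ is virtually abelian for all $\zeta\in\sn^1$. One of the countably many subgroups of finite index of $\Gamma$ then has abelian image for uncountably many $\zeta$, hence for all $\zeta$. After passing to the corresponding cover, Lemma~\ref{ab} shows that $\chi$ is trivial or $M$ is a torus. By Proposition~\ref{crit}, it suffices to prove that $\Sigma^I\neq\emptyset$ unless $M$ is flat.

The subspaces $W(z)=F_\zeta(z)H_+=\Phi(z)H_+$ form a holomorphic curve in the restricted Grassmannian. Its Pl\"ucker embedding \cite[Chapter 7]{PS} has a nowhere zero holomorphic lift $\Omega$ to a Hilbert space. The Hermitian product $(\Omega(z),\Omega(\bar w))$ vanishes exactly when the orthogonal projection $W(z)\to W(\bar w)$ is not invertible, that is, on $\Sigma^I$. Moreover, $\partial_z\partial_{\bar z}\log|\Omega|^2$ is the squared Hilbert-Schmidt norm of $\partial_zW$, which is $|\alpha_1(\partial_z)|^2=4\rho$.

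If $\chi$ is trivial, $[\Omega]$ is a non-constant holomorphic map on the compact surface $M$, so it meets every hyperplane, and $\Sigma^I\neq\emptyset$. (For a sphere, we remove a point other than the two just found.)

If $M$ is a torus, we can normalise $\Omega$ on $\dn=\cn$ so that $\log|\Omega|^2-c|z|^2$ is periodic, for a constant $c$. If $\Sigma^I=\emptyset$, then $(\Omega(z),\Omega(\bar w))=e^{f(z,w)}$ with $f$ entire, and the Cauchy-Schwarz inequality gives $\Re f\leq C(1+|z|^2+|w|^2)$. So $f$ is a polynomial of degree at most two, and $4\rho=f_{zw}$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $n\leq6$, a compact surface is flat by Theorem~\ref{thmA}, and so is covered by a flat torus. By Theorem~\ref{thmLO}, it is full in some $\sn^5$, and the possible values of $h$ are the elements of $\mathcal T$.

Next we show that $h$ is rational for any $n$. By Theorem~\ref{thmA}, we need only consider a flat torus. The vectors $a_k,b_j$ of Theorem~\ref{thmLO} then lie in a lattice $L$. As $|b_j|^2/|a_k|^2=(1+h)/(1-h)$, it is enough to show that the scalar product on $L$ is proportional to a rational one. This is clear if $m\geq3$ or $m'\geq3$, since a binary quadratic form is determined by its values on three pairwise independent vectors. Otherwise, one of the two families consists of exactly two vectors $c_1,c_2$, and $e_\pm=c_1\pm c_2$ is an orthogonal basis of $L\otimes\qn$. Write the vectors of the other family as $xe_++ye_-$. If two of them have different pairs $(x^2,y^2)$, the equality of their lengths makes $|e_+|^2/|e_-|^2$ rational. If not, \eqref{iso} gives $(\frac14+x^2)|e_+|^2=(\frac14+y^2)|e_-|^2=2$, with the same conclusion.

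Conversely, let $h$ be rational and $\varrho=(1+h)/(1-h)>1$. The numbers $\sqrt{-\varrho}\,x/\bar x$, with $x\in\qn(\sqrt{-\varrho})^*$, are dense in the circle of radius $\sqrt\varrho$. Choose three of them, $\beta_1,\beta_2,\beta_3$, such that $-1$ is interior to the triangle with vertices $\beta_j^2$. Then $1+\sum R'_j\beta_j^2=0$ for positive weights of sum one, which is \eqref{iso} for $a_1=\sqrt{2(1-h)}$ and $b_j=a_1\beta_j$. These four vectors generate a lattice, so they define a torus in $\sn^7\subset\sn^n$.
\end{proof}

The second alternative of Theorem~\ref{thmA} is not limited to round spheres. The following example rests on the observation of Ros \cite{Ros} that minimal Lagrangian submanifolds of complex projective space are of $1$-type.

\begin{example}\label{ex}
Let $u:(M,g)\to\sn^5\subset\cn^3$ be a minimal Legendrian surface and $v=\sqrt{3/2}\,(uu^*-\frac13I)$, a map into the unit sphere of traceless Hermitian matrices. Since $u$ and an orthonormal tangent frame form a unitary basis, $\Delta u=2u$, $\Delta v=6v$, and $v$ induces the metric $3g$. Therefore $(u\oplus v)/\sqrt2:(M,2g)\to\sn^{13}$ is CMC proper-biharmonic with $h=1/2$, which is \eqref{quant} for $(k,l)=(1,2)$. By \cite{HK}, $M$ can be compact of any odd genus at least three, and then its curvature is not constant, by \cite{Bryant}.
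\end{example}

\section{CMC proper-biharmonic surfaces in $\sn^5$}

In dimension five, no global hypothesis is needed.

\begin{theorem}[Classification in $\sn^5$]\label{thmC}
Every CMC proper-biharmonic surface in $\sn^5$ with $h\in(0,1)$ is flat. Hence a CMC proper-biharmonic surface in $\sn^5$ is either minimal in $\sn^4(1/\sqrt2)$, or locally congruent to a member of the one-parameter family of Theorem~\ref{thmLO}.
\end{theorem}

By analyticity, we may restrict to open subsets whenever convenient. We first derive the structure equations; the auxiliary notation of Section 2 is no longer in force.

Let $\xi=H/h$, $\ell=(\log\rho)_z$ and $\delta=1-h^2$. Let $E$ be the orthogonal complement of $\xi$ in the normal bundle, a plane bundle with connection $\nabla$. By \eqref{sys},
\begin{align*}
\psi_{z\bar z}&=\rho(h\xi-\psi),&\psi_{zz}&=\ell\psi_z+q\xi+\sigma,\\
\xi_{z\bar z}&=\rho(h\psi-\xi),&\xi_z&=-h\psi_z-q\rho^{-1}\psi_{\bar z}+\nu,
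\end{align*}
where $\sigma,\nu$ are sections of $E\otimes\cn$, the functions $q$ and $\la\nu,\nu\ra$ are holomorphic, and $|\nu|^2=\delta\rho-|q|^2/\rho$. Differentiating the right-hand column with respect to $\bar z$ gives
\begin{equation}\label{cod}
\la\nu,\bar\sigma\ra=0,\qquad\nabla_{\bar z}\nu=q\rho^{-1}\bar\sigma,\qquad\nabla_{\bar z}\sigma=h\rho\nu-q\bar\nu .
\end{equation}
If $\nu\equiv0$, then $\delta\rho^2=|q|^2$ and the metric is flat. If $\nu$ is non-zero and isotropic, then $\sigma$ lies in the parallel line spanned by $\bar\nu$, contradicting the last equation. So we can choose $z$ such that $\la\nu,\nu\ra=1$.

There are then a real function $\theta$ and a unit isotropic section $e$ with $\sqrt2\,\nu=e^{\theta/2}e+e^{-\theta/2}\bar e$. Put $\sqrt2\,\nu'=e^{\theta/2}e-e^{-\theta/2}\bar e$, $C=\cosh\theta$ and $S=\sinh\theta$, so that $\bar\nu=C\nu-S\nu'$. The first two equations of \eqref{cod} give $\sigma=-B\bar\nu'$, for a function $B$, and $\nabla_z\nu=A\nu'$, $\nabla_z\nu'=A\nu$, with $A=\theta_z+\bar qB/\rho$. Define $Y=q'-q\ell-SB$. The value of $|\nu|^2$, its $z$-derivative and the definition of $Y$ read
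\begin{equation}\label{alg}
C=\delta\rho-q\bar q/\rho,\qquad SA=\delta\rho\ell-\bar qY/\rho,\qquad SB=q'-q\ell-Y .
\end{equation}
The last equation of \eqref{cod}, and the Ricci and Gauss equations, become
\begin{gather}
B_{\bar z}=h\rho S,\qquad B\bar A=m:=q-h\rho C,\label{C}\\
A_{\bar z}=-(1+hq)S-\bar BY/\rho,\qquad\ell_{\bar z}=(C|B|^2+|q|^2)/\rho-(1+h^2)\rho.\label{RG}
\end{gather}

This system has enough conservation laws to be treated algebraically.

\begin{lemma}\label{qconst}
The function $q$ is constant.
\end{lemma}

\begin{proof}
Assume not, so that $q$ is transcendental over $\cn$, and put $\epsilon=h(1+2hq)$. As $q$ is not real, $m$, $A$ and $B$ do not vanish identically. From \eqref{alg}--\eqref{RG} and $B\theta_{\bar z}=m-q|B|^2/\rho$, we compute
\begin{align*}
Y_{\bar z}&=\epsilon\rho,&(A^2)_{\bar z}&=2\delta\rho\big(hY-(1+hq)\ell\big),\\
(B^2)_{\bar z}&=2h\rho(q'-q\ell-Y),&(Y\ell+CAB)_{\bar z}&=\rho\big((h+2q)\ell-\delta q'-2h^2Y\big).
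\end{align*}
Let $P=Y/\epsilon$ and $Z=P_z$, so that $P_{\bar z}=\rho$ and $Z_{\bar z}=\rho\ell$. Let $\mathcal O$ be the field of meromorphic germs in $z$. Integrating, we find $f_1,f_2,f_3\in\mathcal O$ with
\begin{align}
B^2&=-2hqZ-h\epsilon P^2+2hq'P+f_1,\label{E1}\\
A^2&=\delta\big(h\epsilon P^2-2(1+hq)Z\big)+f_2,\label{E2}\\
Y\ell+CAB&=Q:=(h+2q)Z-h^2\epsilon P^2-\delta q'P+f_3.\label{E3}
\end{align}
Note that $q\ell\not\equiv Y$, for otherwise $\epsilon/q=\ell_{\bar z}/\rho$ would be real. By \eqref{alg} and \eqref{E3}, $B(qAC-YS)=qQ-Y(q'-Y)$ and
\begin{equation}\label{rq}
\delta\rho=\frac{qSA-CY}{q\ell-Y},\qquad\frac{\bar q}{\rho}=\frac{SA-C\ell}{q\ell-Y}.
\end{equation}
So $A,B$, then $e^\theta$, and then $\ell,\rho,\bar q$ are algebraic over $\mathcal O(P,Z)$. Since $P_{\bar z}\neq0$, $P$ is transcendental over $\mathcal O$. We expand elements algebraic over $\mathcal O(P)$ as Puiseux series at $P=\infty$, with coefficients algebraic over $\mathcal O$, and write $\deg$ for the leading exponent.

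\emph{Case i): $Z$ is algebraic over $\mathcal O(P)$.} Then $\partial_{\bar z}=\rho\,d/dP$, so $\ell=dZ/dP$, and $\partial_z=\partial_0+Z\,d/dP$, where $\partial_0$ differentiates the coefficients.

If $\deg Z<2$, then $\deg\ell<1$ and
$$B^2\sim-h\epsilon P^2,\quad A^2\sim\delta h\epsilon P^2,\quad SB\sim-\epsilon P,\quad CAB\sim-h^2\epsilon P^2.$$
So $1=C^2-S^2=\epsilon/h-h^2/\delta$, and $q$ is constant.

If $Z\sim\kappa P^d$ with $d\geq2$, then $f_z/f=(\deg f)\kappa P^{d-1}+\cdots$ for any non-zero series $f$. As $\bar q_z=0$ and $\rho_z/\rho=\ell\sim d\kappa P^{d-1}$, we get $\deg\bar q=0$ and $\deg\rho=d$. Now \eqref{alg} gives $S\sim\pm\delta\rho$, $A\sim\pm\ell$ and $\deg B\leq-1$. Then \eqref{E1} forces $d=2$ and $\kappa=-\epsilon/(2q)$, and \eqref{E2} becomes $\delta q=h$, again a contradiction.

\emph{Case ii): $P$ and $Z$ are algebraically independent over $\mathcal O$.} By \eqref{E1}, so are $P$ and $B$. Expand all functions as Puiseux series at $B=0$, with coefficients algebraic over $\mathcal O(P)$, and denote the value at $B=0$ by the index $0$. By \eqref{E1}--\eqref{E3},
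$$Z_0\sim-\frac{\epsilon}{2q}P^2,\quad A_0\sim\epsilon aP,\quad Q_0\sim-\epsilon bP^2,\qquad a^2=\frac{\delta}{hq},\quad b=1+h^2+\frac h{2q}.$$
Put $X=SB=q'-q\ell-Y$. The equation $(Q-Y\ell)^2=A^2(X^2+B^2)$ is quadratic in $\ell$, and its leading coefficient $Y^2-q^2A^2$ is non-zero at $B=0$. So $\ell$ and $X$ have no pole there and $(CB)_0=\pm X_0$. Changing the signs of $S,A,B$ together if necessary, we assume $(CB)_0=X_0$. Then \eqref{E3} determines $\ell_0$, and the coefficients of $P$ in $\ell_0$, $X_0$, $q\ell_0-Y$ and $A_0-\ell_0$, multiplied by $1-qa$, are respectively
$$\epsilon a-b,\qquad\delta q-h/2,\qquad2q\epsilon a-qb-\epsilon,\qquad b-\delta(1+2hq).$$
None of them vanishes, since $q$ is transcendental and $a\notin\cn(q)$. By \eqref{rq}, $\bar q$ has a double pole at $B=0$, whereas $\eta=\bar q/\rho^2$ is regular, and $\eta_0=\delta(A_0-\ell_0)/(qA_0-Y)$ has degree $0$.

By the chain rule, $\partial_z=\partial_0+Z\partial_P+B_z\partial_B$. Since $\bar q$ has a pole and $\bar q_z=0$, the quotient $B_z/B$ is algebraic over $\mathcal O(P,B)$ and regular at $B=0$. Evaluating $\eta_z=-2\ell\eta$ at $B=0$ therefore gives $(\partial_0+Z_0\partial_P)\eta_0=-2\ell_0\eta_0$. The left side has degree less than one and the right side has degree one, which is impossible.
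\end{proof}

With $q$ constant, the problem reduces to an ordinary differential equation.

\begin{proof}[Proof of Theorem~\ref{thmC}]
We show that $\rho$ is constant. Assume not, so that $\theta$ is not constant either, and put
$$x=\delta\rho^2,\quad x_0=|q|^2,\quad q_1=\Re q,\quad L=1+4\delta x_0,\quad s=|B|^2/\rho .$$
Then $m=q-h(x-x_0)\not\equiv0$, so we may assume $s>0$ and $S\neq0$. We have $B\theta_{\bar z}=m-qs$ and $\ell=\omega\theta_z$, where
$$\omega=\frac{\rho S}{x+x_0},\qquad\omega^2=1-\frac{L\rho^2}{(x+x_0)^2},\qquad\frac{d\omega}{d\theta}=\frac{L\rho^2(x-x_0)}{(x+x_0)^3}.$$
The first equation of \eqref{RG} becomes $\theta_{z\bar z}=S\big((s-1)(x-x_0)-4hq_1x\big)/(x+x_0)$. Substituting $\ell_{\bar z}=\omega\theta_{z\bar z}+\frac{d\omega}{d\theta}|\theta_z|^2$ in the second, we obtain
\begin{multline}\label{R}
L(x-x_0)\big(|m|^2/s-xs\big)=(4\delta hq_1-2h^2)(x+x_0)^3\\-L\big((1+2hq_1)(x-x_0)^2+4hq_1x(x+x_0)\big).
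\end{multline}
So $s$ is an algebraic function of $x$. Take the logarithmic $\bar z$-derivative of $\rho s=B\bar m/A$, using \eqref{C} and \eqref{RG}, and multiply by $B\bar m/\omega$. With $\dot s=ds/dx$, the result is
\begin{equation}\label{ODE}
2x\bar m(m-qs)\frac{\dot s}{s}+|m|^2+2hx(m-qs)=(x+x_0)\big(h\bar m+(1+hq)s\big)-xs^2 .
\end{equation}
Both identities persist under analytic continuation in $x$, with $\bar m=\bar q-h(x-x_0)$. There are four cases.

\emph{Case i): $q_1+2hx_0\neq0$.} At $x=x_0$, the right side of \eqref{R} equals $-8hx_0^2(q_1+2hx_0)\neq0$, so $s\sim c(x-x_0)^{\pm1}$ with $c\neq0$. With the exponent $+1$, the first term of \eqref{ODE} would be the only one with a pole. With the exponent $-1$, the double poles of \eqref{ODE} give $c=-2x_0$, and then \eqref{R} gives
$$0=L+4h(q_1+2hx_0)=|1+2hq|^2+4|q|^2,$$
which is absurd.

\emph{Case ii): $q_1+2hx_0=0$ and $q\notin\rn$.} The imaginary part of \eqref{ODE} is $2x(x-x_0)\dot s=(s-1)(3x+x_0)$, so $s=1+c(x-x_0)^2x^{-1/2}$. Letting $x\to\infty$ in \eqref{R}, we get first $c=0$ and then $Lh^2=4\delta hq_1-2h^2$, contradicting $q_1<0$.

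\emph{Case iii): $q=0$.} Now \eqref{R} is $h^2x=s(s-1)/(2s+1)$, so $s>1$ and $\dot s>0$. But \eqref{ODE} is $2h^2x^2\dot s=s^2(1-s)$.

\emph{Case iv): $q=-1/(2h)$.} Here $m=-h(x+x_0)$ and \eqref{R} reduces to $h^2(x+x_0)^2/s-xs=2h^2(x_0^2-x^2)$. Its only positive root is $s=2h^2(x+x_0)=m/q$, so $\theta_{\bar z}=0$, a last contradiction.

The surface is therefore flat, and Theorem~\ref{thmLO} applies.
\end{proof}

\begin{remark}
Theorem~\ref{thmC} shows that Theorem~\ref{thmA} holds without compactness for $n\leq5$. We do not know whether this is so for $n\geq6$, as the proof in Section 2 uses the fundamental group in an essential way.
\end{remark}

\end{document}
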